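\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\ff}{\mathbf f}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\yy}{\mathbf y}
\newcommand{\nn}{\mathbf n}
\newcommand{\VV}{\mathbf V}
\newcommand{\Id}{\mathrm{Id}}
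\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short derivation of Darcy's law for some non-Newtonian flows\\ in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"ofer, Lu and Oschmann showed that flows of Carreau--Yasuda type through an $\e$-periodic array of holes of size $\e^\alpha$ converge to Darcy's law, with rates for the velocity and the pressure. We give a short, self-contained proof. It rests on one test function, made of three solenoidal cut-offs, and on two estimates. The same argument covers steady and unsteady flows, on the torus and in bounded domains. The only outside results it needs are textbook facts about linear problems. It also yields the pressure rate for every square integrable force and, in the steady case, strong convergence of the velocity.
\end{abstract}

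\tableofcontents

\section{Introduction}

We study the slow motion of an incompressible non-Newtonian fluid through many small obstacles in three dimensions. For steady flows the model is the generalized Navier--Stokes system (NSE)
\begin{equation}\label{primitive}
\begin{cases}
-\dive S(D\uu_\e)+\e^{\lambda'}\dive(\uu_\e\otimes\uu_\e)+\nabla p_\e=\ff,\quad \dive\uu_\e=0&\text{in }\Om_\e,\\
\uu_\e=0&\text{on }\partial\Om_\e .
\end{cases}
\end{equation}
The unknowns are the velocity $\uu_\e$ and the pressure $p_\e$. The force $\ff$ is square integrable, and $D$ denotes the symmetric gradient.

The stress is as in \cite{HLO}. Let $r>1$, $m=\max\{2,r\}$, $\eta_0>0$, and
\[
S(A)=\eta_0A+G(A),\qquad G(A)=g_r(|A|)A,
\]
with $g_r$ continuous. We assume, for all symmetric matrices $A,B$,
\begin{gather}
(S(A)-S(B)):(A-B)\ge c\big(|A-B|^2+|A-B|^m\big),\label{mon}\\
|G(A)|\le C|A|^2\ \text{ if }|A|\le1,\qquad |G(A)|\le C|A|^{m-1}\ \text{ if }|A|\ge1.\label{growth}
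\end{gather}
The Carreau--Yasuda law is the main example.

The domain $\Om$ is either the torus $\mathbb T^3$ or a bounded $C^2$ domain in $\R^3$. The model hole $\cT\subset B(0,\frac18)$ is a $C^{2,\mu}$ domain. As usual its exterior is connected, so that the pressure is determined up to one constant. Put $Q_k=k+(-\frac12,\frac12)^3$ and $x_k=x_0+k$ for $k\in\mathbb Z^3$, where $x_0\in Q_0$ is fixed. Then
\[
\cT_{\e,k}=\e x_k+\e^\alpha\overline\cT,\qquad K_\e=\{k:\e\overline{Q_k}\subset\Om\},\qquad \Om_\e=\Om\setminus\bigcup_{k\in K_\e}\cT_{\e,k}.
\]
On the torus $1/\e$ is an integer, every cell carries a hole, and conditions on $\partial\Om$ are void.

\subsection{Previous results}

For the Stokes system, Darcy's law was justified by Tartar \cite{Tar80} when $\alpha=1$ and by Allaire \cite{All1,All2} when $1<\alpha<3$. Sharp rates in bounded domains are due to Shen \cite{She22} and to Balazi, Allaire and Omnes \cite{BAO} for $\alpha=1$. Lozinski \cite{Loz26} recently obtained them under weak regularity assumptions. Jing, Lu and Prange \cite{JLP} proved rates for $\alpha>1$ by layer potentials.

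Carreau fluids with $\alpha=1$ were treated by Bourgeat and Mikeli\'c \cite{BM96} and by Lu and Qian \cite{LQ24}. The results reproved here are those of H\"ofer, Lu and Oschmann \cite{HLO}. Following H\"ofer \cite{Hoe23}, they multiply the limit velocity by Allaire's matrix corrector and repair the divergence of the product in each perforated cell. At the wall they truncate a vector potential. For the pressure they use the inverse of the divergence on $\Om_\e$ from \cite{DFL17}. The corrector and its repair remain the basis of recent work such as \cite{HHR26,PW26}.

\subsection{Rescaled system and main results}

We write
\[
a=\e^\alpha,\qquad \s=\e^{\frac{3-\alpha}2},\qquad\text{so that}\qquad \s^2a=\e^3,\quad a\le\e\le\s .
\]
Replace $\uu_\e$ by $\s^2\uu_\e$ in \eqref{primitive} and put $\lambda=\lambda'+2(3-\alpha)$. The momentum equation and its evolutionary counterpart become
\begin{align}
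\e^\lambda\dive(\uu_\e\otimes\uu_\e)-\dive S(\s^2D\uu_\e)+\nabla p_\e&=\ff\quad\text{in }\Om_\e,\label{stat}\\
\e^\lambda\big(\partial_t\uu_\e+\dive(\uu_\e\otimes\uu_\e)\big)-\dive S(\s^2D\uu_\e)+\nabla p_\e&=\ff\quad\text{in }(0,T)\times\Om_\e.\label{evol}
\end{align}
Both come with $\dive\uu_\e=0$ and the no-slip condition. In \eqref{evol} we take $\ff\in L^2((0,T)\times\Om)$ and solenoidal initial data with
\begin{equation}\label{init}
\e^{\lambda/2}\|\uu_{\e0}\|_{L^2(\Om_\e)}\le C .
\end{equation}
The limit is Darcy's law, with the matrix $M_0$ defined in \eqref{M0}:
\begin{equation}\label{Darcy}
\tfrac{\eta_0}2M_0\uu+\nabla p=\ff,\quad\dive\uu=0\quad\text{in }\Om,\qquad\uu\cdot\nn=0\quad\text{on }\partial\Om .
\end{equation}

Throughout the paper the parameters lie in the range of \cite{HLO}:
\begin{equation}\label{range}
\lambda>\alpha,\qquad\text{and}\qquad 1<\alpha<\tfrac32\quad\text{(or $1<\alpha<3$ if $g_r\equiv0$)}.
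\end{equation}
We also fix an arbitrary finite exponent $q$ with
\begin{equation}\label{q}
q\ge2m,\qquad q>\frac3{\lambda-\alpha}.
\end{equation}
All errors are expressed by three quantities, each of which tends to zero:
\[
\delta_\e=\e^{\frac{\alpha-1}2}+\begin{cases}\e^{\frac{3-\alpha}2}&\text{on }\mathbb T^3,\\ \e^{\frac{3-\alpha}4}&\text{otherwise},\end{cases}
\qquad
\vartheta_\e=\begin{cases}\e^{3-2\alpha}=\s^2/a&\text{if }g_r\not\equiv0,\\0&\text{if }g_r\equiv0,\end{cases}
\qquad
\gamma_\e=\e^{\lambda-\alpha-\frac3q}.
\]
Note that $\e/\s=\e^{(\alpha-1)/2}$, so that $\e^{\lambda/2}\le\delta_\e$ and $\e^\lambda/\s\le\delta_\e$. We prove the following.
\begin{itemize}
\item The velocities converge to $\uu$ (Theorems \ref{thm:stat} and \ref{thm:qual}). This contains \cite[Theorems 3.1 and 4.2]{HLO}.
\item If $\uu$ is regular, the $L^2$ error is $O(\delta_\e+\vartheta_\e)$, up to the initial energy (Theorems \ref{thm:stat} and \ref{thm:quant}). This contains \cite[Theorems 3.3, 3.6, 4.3 and 4.5]{HLO}, with weaker assumptions on $\uu$ and $\partial\Om$.
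\item The pressures converge with a rate, even if $\uu$ is not regular (Theorem \ref{thm:press}). This contains the convergence statements of \cite[Theorems 5.1 and 5.2, Remark 5.3]{HLO}; see Remark \ref{rem:press}.
\end{itemize}

\subsection{Elements of the proof and outline}

We do not multiply by a corrector. From a given field $\zz$ we \emph{subtract} three divergence-free fields. The first removes its values on the wall. The second removes its oscillation on each hole. The third, a truncated exterior Stokes flow, removes the constant that remains on the hole. All three come from the same cut-off formula. The result $R_\e\zz$ has the same divergence as $\zz$, so it serves for the pressure as well as for the velocity. Since the Stokes flow carries a constant coefficient, no commutators arise, and one integration by parts identifies the Darcy term.

Testing the equation with $R_\e\zz$ gives Lemma \ref{lem:weak}. For solenoidal $\zz$, this lemma is the qualitative theorem. For $\zz=M_0^{-1}\nabla\zeta$ the velocities drop out, and it is the pressure estimate. Using $R_\e\zz$ in the relative energy gives the velocity rate. Steady flows are a special case of unsteady ones. Thus we need neither Allaire's corrector estimates, nor uniform bounds for an inverse of the divergence on $\Om_\e$ or on perforated cells, nor vector potentials, nor a splitting of the pressure.

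The individual devices are known. Stokes flows with frozen boundary values, and their truncation on annuli, are familiar from the Brinkman regime \cite{DGR08,Hil18}; see \cite{GH19,HMS26} for related restriction operators. The cut-off at the scale of the hole is of the type used in \cite{DFL17}. That a cut-off depending on the distance to the wall sees only the normal component was exploited in \cite{WXZ22,JLP}. Integrating the pressure in time follows \cite{Mik91}, and the relative energy argument follows \cite{Hoe23,HLO}. The contribution of this paper is to combine these devices into one operator, and to separate the pressure from the velocity by the choice $\zz=M_0^{-1}\nabla\zeta$.

Section \ref{sec:tools} contains the tools. Sections \ref{sec:stat} and \ref{sec:evol} deal with the velocity and Section \ref{sec:press} with the pressure. The operator $R_\e$ is constructed in the appendix.

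\section{Toolbox}\label{sec:tools}

\subsection{Notation and weak solutions}

Functions on $\Om_\e$ are extended by zero without change of notation. Integrals without a domain are over $\Om$. We write $\|\cdot\|_s$ and $\|\cdot\|_{1,s}$ for the norms of $L^s(\Om)$ and $W^{1,s}(\Om)$, and $s'=s/(s-1)$. The space $L^s_0$ consists of functions of mean zero, and $W^{1,s}_{0,\dive}$ of solenoidal fields with zero trace. Constants do not depend on $\e$, which is always assumed small. We abbreviate
\[
N(\vv)=\s\|\nabla\vv\|_2 .
\]
Integration by parts gives
\begin{equation}\label{korn}
2\int D\vv:D\psi=\int\nabla\vv:\nabla\psi\qquad\text{for }\vv\in W^{1,2}_{0,\dive}(\Om_\e),\ \psi\in W^{1,2}_0(\Om_\e).
\end{equation}

Let $H$ be the closure in $L^2(\Om)$ of the solenoidal fields in $C_c^\infty(\Om)$. It is the orthogonal complement of $\nabla W^{1,2}(\Om)$. By the Lax--Milgram lemma, \eqref{Darcy} has a unique solution $\uu\in H$, $p\in W^{1,2}(\Om)\cap L^2_0(\Om)$, which depends boundedly on $\ff\in L^2(\Om)$. If $\ff$ depends on time, we solve \eqref{Darcy} for almost every $t$.

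\begin{defi}\label{def:weak}
A \emph{weak solution} of \eqref{stat} is a field $\uu_\e\in W^{1,m}_{0,\dive}(\Om_\e)$ that satisfies the equation when tested with solenoidal fields in $C_c^\infty(\Om_\e)$.

A \emph{finite energy weak solution} of \eqref{evol} is a field
\[
\uu_\e\in L^m(0,T;W^{1,m}_{0,\dive}(\Om_\e))\cap C_{\rm weak}([0,T];L^2(\Om_\e))
\]
with the following two properties. First, the functional
\begin{align*}
\Lambda_\tau(\ww)={}&\e^\lambda\int\big(\uu_\e(\tau)\cdot\ww(\tau)-\uu_{\e0}\cdot\ww(0)\big)\\
&+\int_0^\tau\!\!\int\Big(S(\s^2D\uu_\e):D\ww-\e^\lambda\uu_\e\cdot\big(\partial_t\ww+(\uu_\e\cdot\nabla)\ww\big)-\ff\cdot\ww\Big)
\end{align*}
vanishes for all $\tau\in[0,T]$ and all solenoidal $\ww\in C_c^\infty([0,T]\times\Om_\e)$. Second, for almost all $\tau$,
\begin{equation}\label{energy}
\frac{\e^\lambda}2\|\uu_\e(\tau)\|_2^2+\int_0^\tau\!\!\int S(\s^2D\uu_\e):D\uu_\e\le\frac{\e^\lambda}2\|\uu_{\e0}\|_2^2+\int_0^\tau\!\!\int\ff\cdot\uu_\e .
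\end{equation}
\end{defi}

These are the solutions considered in \cite{HLO}, where references on existence can be found. By density, $\Lambda_\tau(\ww)=0$ for all $\ww\in W^{1,2}(0,T;W^{1,q}_{0,\dive}(\Om_\e))$.

\subsection{Inverse of the divergence and Poincar\'e inequalities}

Let $U\subset\R^3$ be a bounded Lipschitz domain. Bogovski\u{\i}'s operator $\cB_U$ is linear, maps $L^s_0(U)$ to $W^{1,s}_0(U)$ for every $1<s<\infty$, and satisfies
\begin{equation}\label{bog}
\dive\cB_Uh=h,\qquad\|\nabla\cB_Uh\|_{L^s(U)}\le C(U,s)\|h\|_{L^s(U)} ;
\end{equation}
see \cite[Section III.3]{Galdi}. The constant is unchanged by translations and dilations of $U$. If $\dive\yy$ has mean zero on $U$, we define the \emph{solenoidal cut-off}
\begin{equation}\label{cut}
[\yy]_U=\yy-\cB_U(\dive\yy),
\end{equation}
with the last term extended by zero. This field is solenoidal in $U$, and it equals $\yy$ on $\partial U$ and outside $U$. We use it for three fixed shapes only.

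If $\Om$ has a boundary, let $d=\dist(\cdot,\partial\Om)$ and $\Om^t=\{x\in\Om:d(x)<t\}$. The function $d$ is $C^2$ near $\partial\Om$, and $\nabla d=-\nn$ on $\partial\Om$. For small $t$ we have $|\Om^t|\le Ct$, and integration along normals gives
\begin{equation}\label{strip}
\|h\|_{L^s(\Om^t)}\le Ct\|\nabla h\|_{L^s(\Om^t)}\qquad\text{if }h=0\text{ on }\partial\Om .
\end{equation}

\begin{lemma}\label{lem:poin}
For $\phi\in W^{1,2}_0(\Om)$ let $\xi_k$ be the mean of $\phi$ on the hole $\cT_{\e,k}$, and let $\Pi\phi=\sum_{k\in K_\e}\xi_k\mathbf 1_{\e Q_k}$. Then
\begin{equation}\label{poin0}
\|\phi-\Pi\phi\|_2\le CN(\phi).
\end{equation}
In particular, for $\vv\in W^{1,2}_0(\Om_\e)$,
\begin{equation}\label{poin}
\|\vv\|_2\le CN(\vv),\qquad\|\vv\|_{\frac{2q}{q-2}}\le C\e^{-3/q}N(\vv).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=\e Q_k$ with $k\in K_\e$, and let $\bar\phi$ be the mean of $\phi$ on $Q$. The Sobolev--Poincar\'e inequality reads $\|\phi-\bar\phi\|_{L^6(Q)}\le C\|\nabla\phi\|_{L^2(Q)}$. H\"older's inequality on the hole then gives $|\xi_k-\bar\phi|\le Ca^{-1/2}\|\nabla\phi\|_{L^2(Q)}$. Hence
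\[
\|\phi-\xi_k\|_{L^2(Q)}\le C(\e+\e^{3/2}a^{-1/2})\|\nabla\phi\|_{L^2(Q)}\le C\s\|\nabla\phi\|_{L^2(Q)} .
\]
Up to a null set, the rest of $\Om$ lies in $\Om^{2\e}$, where \eqref{strip} applies. This proves \eqref{poin0}. The first bound in \eqref{poin} follows because $\Pi\vv=0$. For the second, interpolate it with $\|\vv\|_6\le C\|\nabla\vv\|_2\le C\e^{-1}N(\vv)$.
\end{proof}

\subsection{Local problem and test functions}

For $\xi\in\R^3$ consider the exterior Stokes problem
\[
-\Delta\VV_\xi+\nabla\pi_\xi=0,\quad\dive\VV_\xi=0\quad\text{in }\R^3\setminus\overline\cT,\qquad\VV_\xi=\xi\quad\text{on }\partial\cT .
\]
It has a unique solution that vanishes at infinity. This solution is linear in $\xi$, and $\nabla\VV_\xi$, $\pi_\xi$ are bounded up to $\partial\cT$. After setting $\VV_\xi=\xi$ and $\pi_\xi=0$ in $\cT$, we have
\begin{equation}\label{decay}
|\VV_\xi(y)|\le\frac{C|\xi|}{1+|y|},\qquad|\nabla\VV_\xi(y)|+|\pi_\xi(y)|\le\frac{C|\xi|}{(1+|y|)^2}\qquad\text{in }\R^3 .
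\end{equation}
See \cite[Theorems V.2.1 and V.3.2]{Galdi}, and \cite[Chapter IV]{Galdi} for boundary regularity. The symmetric positive definite matrix $M_0$ is given by
\begin{equation}\label{M0}
M_0\xi\cdot\xi'=\int_{\R^3}\nabla\VV_\xi:\nabla\VV_{\xi'} .
\end{equation}
It is the matrix of \cite{HLO}, whose local solutions are $\mathbf e_i-\VV_{\mathbf e_i}$.

If $\varphi\in W^{1,2}(\R^3)$ has compact support and equals the constant $\xi'$ on $\cT$, then
\begin{equation}\label{drag}
\int_{\R^3}(\nabla\VV_\xi-\pi_\xi\Id):\nabla\varphi=M_0\xi\cdot\xi'.
\end{equation}
To see this, test the Stokes system with $\varphi-\VV_{\xi'}$, which vanishes on $\cT$. By \eqref{decay} there is no contribution from infinity, and $\dive\VV_{\xi'}=0$.

All the information we need about the holes is contained in the next statement. It concerns fields in
\[
X_\e=\{\zz\in W^{1,q}(\Om;\R^3):\ \zz\cdot\nn=0\text{ on }\partial\Om,\ \ \dive\zz=0\text{ in the holes}\}.
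\]

\begin{proposition}\label{prop:R}
There is a linear map $R_\e:X_\e\to W^{1,q}_0(\Om_\e;\R^3)$ with $\dive R_\e\zz=\dive\zz$. If $\|\zz\|_{1,q}\le1$, then
\begin{align}
\|R_\e\zz-\zz\|_2&\le C\delta_\e,\label{R1}\\
\|\nabla R_\e\zz\|_s^s&\le C\s^{-2}a^{2-s}&&\text{for each }s\in[2,q],\label{R2}\\
\Big|\s^2\!\int\nabla R_\e\zz:\nabla\vv-\int M_0\zz\cdot\vv\Big|&\le C\delta_\e N(\vv)&&\text{for all }\vv\in W^{1,2}_{0,\dive}(\Om_\e).\label{R3}
\end{align}
\end{proposition}

The proof is in the appendix. Since $a\le\s$, \eqref{R2} gives $\|\nabla R_\e\zz\|_q\le C/a$. By H\"older's inequality and \eqref{poin}, we deduce the bound that controls all convective terms:
\begin{equation}\label{conv}
\e^\lambda\int|\yy|\,|\nabla R_\e\zz|\,|\vv|\le C\gamma_\e\|\zz\|_{1,q}\|\yy\|_2N(\vv)\qquad\text{for }\yy\in L^2(\Om),\ \vv\in W^{1,2}_0(\Om_\e).
\end{equation}

\section{Stationary NSE}\label{sec:stat}

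\begin{theorem}\label{thm:stat}
Assume \eqref{mon}, \eqref{growth} and \eqref{range}. Let $\uu_\e$ be weak solutions of \eqref{stat}, and let $\uu$ solve \eqref{Darcy}. Then $\uu_\e\to\uu$ strongly in $L^2(\Om)$. If $\uu\in W^{1,q}(\Om)$, in particular if $\uu$ is Lipschitz, then for small $\e$
\[
\|\uu_\e-\uu\|_2^2\le C(\delta_\e^2+\vartheta_\e^2).
\]
\end{theorem}

\begin{proof}
We reduce the theorem to Theorem \ref{thm:quant} below. By density, $\uu_\e$ is an admissible test function. With \eqref{mon}, \eqref{korn} and \eqref{poin} this gives
\[
cN(\uu_\e)^2\le\int S(\s^2D\uu_\e):D\uu_\e=\int\ff\cdot\uu_\e\le CN(\uu_\e).
\]
The equality in the middle shows that $\uu_\e$ is a time-independent finite energy weak solution of \eqref{evol} on $(0,1)$, with $\uu_{\e0}=\uu_\e$. The inequalities and \eqref{poin} show that $\|\uu_\e\|_2\le C$. Hence $\e^{\lambda/2}(\|\uu_{\e0}\|_2+\|\uu\|_2)\le C\delta_\e$, and Theorem \ref{thm:quant} gives both claims.
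\end{proof}

\section{Evolutionary NSE}\label{sec:evol}

In this section we assume \eqref{mon}, \eqref{growth}, \eqref{init} and \eqref{range}. The fields $\uu_\e$ are finite energy weak solutions of \eqref{evol}, and $(\uu,p)$ solves \eqref{Darcy}.

\subsection{Qualitative homogenization}

\begin{theorem}\label{thm:qual}
We have $\uu_\e\rightharpoonup\uu$ weakly in $L^2((0,T)\times\Om)$.
\end{theorem}

\subsubsection{Uniform bounds}

Put $A_\e=\s^2D\uu_\e$, so that $\s^{-2}\|A_\e\|_2^2=\frac12N(\uu_\e)^2$ by \eqref{korn}. In \eqref{energy}, use \eqref{mon} with $B=0$ on the left, and \eqref{init}, \eqref{poin} and Young's inequality on the right. This gives
\begin{equation}\label{bounds}
\e^\lambda\sup_{\tau\in[0,T]}\|\uu_\e(\tau)\|_2^2+\int_0^T\!\big(\|\uu_\e\|_2^2+N(\uu_\e)^2\big)+\s^{-2}\!\int_0^T\!\!\int\big(|A_\e|^2+|A_\e|^m\big)\le C .
\end{equation}
The first term is bounded for every $\tau$ by weak continuity. Since $q\ge2m$, we have $(m-1)q'\le m$ and $2(m-1)\le q$. Therefore \eqref{growth} implies
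\begin{equation}\label{G}
|G(A)|^{q'}\le C\big(|A|^2+|A|^m\big),\qquad|G(A)|^2\le C\big(|A|^4+|A|^q\big).
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:qual}}

The next lemma will also give the pressure estimate.

\begin{lemma}\label{lem:weak}
Let $\rho_\e=\delta_\e+\gamma_\e+\vartheta_\e^{1-2/q}$. For all $\zz\in X_\e$ and $\tau\in[0,T]$,
\[
\Big|\Lambda_\tau(R_\e\zz)-\int_0^\tau\!\!\int\Big(\frac{\eta_0}2M_0\uu_\e-\ff\Big)\cdot\zz\Big|\le C\rho_\e\|\zz\|_{1,q}.
\]
\end{lemma}

\begin{proof}
Let $\|\zz\|_{1,q}=1$ and $\psi=R_\e\zz$. We go through the terms of $\Lambda_\tau(\psi)$, using \eqref{bounds} each time.

By \eqref{R1} and \eqref{init}, the boundary terms in time are $O(\e^{\lambda/2})$, and replacing $\psi$ by $\zz$ in the force term costs $O(\delta_\e)$. By \eqref{conv}, the convective term is $O(\gamma_\e)$. By \eqref{korn} and \eqref{R3}, the linear part of the stress gives
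\[
\eta_0\s^2\int_0^\tau\!\!\int D\uu_\e:D\psi=\frac{\eta_0}2\int_0^\tau\!\!\int M_0\uu_\e\cdot\zz+O(\delta_\e).
\]
Finally, if $g_r\not\equiv0$, then \eqref{G} and \eqref{R2} yield
\[
\int_0^T\!\!\int|G(A_\e)|\,|\nabla\psi|\le C\s^{2/q'}\,\s^{-2/q}a^{2/q-1}=C(\s^2/a)^{1-2/q}=C\vartheta_\e^{1-2/q}.\qedhere
\]
\end{proof}

Now let $\zz\in C_c^\infty(\Om)$ be solenoidal. Then so is $R_\e\zz$, and $\Lambda_\tau(R_\e\zz)=0$. Moreover $\int\ff\cdot\zz=\frac{\eta_0}2\int M_0\uu\cdot\zz$ by \eqref{Darcy}. The lemma shows that
\[
\int_0^\tau\!\!\int M_0(\uu_\e-\uu)\cdot\zz\to0\qquad\text{for every }\tau .
\]
The fields $\mathbf 1_{(0,\tau)}\zz$ span a dense subspace of $L^2(0,T;H)$, and $\uu_\e-\uu$ is bounded in that space. Since $M_0$ defines an equivalent scalar product there, Theorem \ref{thm:qual} follows.\qed

\subsection{Quantitative homogenization}

\begin{theorem}\label{thm:quant}
If $\uu\in W^{1,2}(0,T;W^{1,q}(\Om))$, then for small $\e$
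\[
\|\uu_\e-\uu\|_{L^2((0,T)\times\Om)}^2\le C\big(\e^\lambda\|\uu_{\e0}-\uu(0)\|_2^2+\delta_\e^2+\vartheta_\e^2\big).
\]
Without this regularity, $\uu_\e\to\uu$ strongly in $L^2((0,T)\times\Om)$ provided $\e^{\lambda/2}\|\uu_{\e0}\|_2\to0$.
\end{theorem}

\subsubsection{Relative energy inequality}

Fix $\zz\in W^{1,2}(0,T;W^{1,q}(\Om)\cap H)$ and set
\[
\ww=R_\e\zz,\qquad\vv=\uu_\e-\ww .
\]
The field $\ww$ is solenoidal, and $\partial_t\ww=R_\e\partial_t\zz$. Subtract the identity $\Lambda_\tau(\ww)=0$ from \eqref{energy}, and use
\[
\frac{d}{dt}\frac12\|\ww\|_2^2=\int\ww\cdot\partial_t\ww,\qquad\int\ww\cdot(\uu_\e\cdot\nabla)\ww=0 .
\]
Then subtract $\int_0^\tau\!\int S(\s^2D\ww):D\vv$ from both sides. For almost every $\tau$ we obtain
\begin{multline}\label{REI}
\frac{\e^\lambda}2\|\vv(\tau)\|_2^2+\int_0^\tau\!\!\int\big(S(\s^2D\uu_\e)-S(\s^2D\ww)\big):D\vv\\
\le\frac{\e^\lambda}2\|\uu_{\e0}-\ww(0)\|_2^2+\int_0^\tau(I_1+I_2+I_3),
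\end{multline}
where
\begin{gather*}
I_1=\int\big(\ff\cdot\vv-\eta_0\s^2D\ww:D\vv\big),\qquad I_2=-\int G(\s^2D\ww):D\vv,\\
I_3=-\e^\lambda\int\big(\partial_t\ww+(\uu_\e\cdot\nabla)\ww\big)\cdot\vv .
\end{gather*}

\subsubsection{Proof of Theorem \ref{thm:quant}}

Write $N=N(\vv)$. Constants $C_\zz$ may depend on the norm of $\zz$, which also controls $\sup_t\|\zz\|_{1,q}$. Constants $C$ do not depend on $\zz$. By \eqref{mon} and \eqref{korn}, the left side of \eqref{REI} is at least $c\int_0^\tau N^2$.

Darcy's law gives $\int\ff\cdot\vv=\frac{\eta_0}2\int M_0\uu\cdot\vv$. Hence \eqref{korn}, \eqref{poin} and \eqref{R3} imply
\[
|I_1|\le\big(C\|\uu-\zz\|_2+C_\zz\delta_\e\big)N .
\]
If $g_r\equiv0$, then $I_2=0$. Otherwise \eqref{R2} says that $\|\s^2\nabla\ww\|_s^s\le C_\zz\s^2\vartheta_\e^{s-2}$. We use this with $s=4$ and $s=q$ in \eqref{G}. Since $\vartheta_\e\le1$, we get $\|G(\s^2D\ww)\|_2\le C_\zz\s\vartheta_\e$, and so
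\[
|I_2|\le C_\zz\vartheta_\e N .
\]
In $I_3$ we split $\uu_\e=\zz+(\uu_\e-\zz)$ and apply \eqref{conv} to the second part. By \eqref{poin}, \eqref{R1} and \eqref{R2},
\[
\|\uu_\e-\zz\|_2\le CN+C_\zz\delta_\e,\qquad\|\partial_t\ww\|_2\le C\|\partial_t\zz\|_{1,q},\qquad\|\nabla\ww\|_2\le C_\zz/\s .
\]
Recalling that $\e^\lambda/\s\le\delta_\e$, we find
\begin{align*}
|I_3|&\le\e^\lambda\big(\|\partial_t\ww\|_2+\|\zz\|_\infty\|\nabla\ww\|_2\big)\|\vv\|_2+C_\zz\gamma_\e\|\uu_\e-\zz\|_2N\\
&\le C_\zz\delta_\e\big(1+\|\partial_t\zz\|_{1,q}\big)N+C_\zz\gamma_\e N^2 .
\end{align*}

Since $\gamma_\e\to0$, the last term is absorbed by the left side of \eqref{REI} when $\e$ is small, depending on $\zz$. Also $\e^{\lambda/2}\|\ww(0)\|_2\le C_\zz\delta_\e$. We apply Young's inequality, let $\tau\to T$, and use $\|\uu_\e-\zz\|_2\le CN+C_\zz\delta_\e$ once more. The result is
\begin{equation}\label{master}
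\|\uu_\e-\uu\|_{L^2((0,T)\times\Om)}\le C\|\uu-\zz\|_{L^2((0,T)\times\Om)}+C\e^{\lambda/2}\|\uu_{\e0}\|_2+C_\zz(\delta_\e+\vartheta_\e).
\end{equation}
The choice $\zz=\uu$ proves the rate, because $\e^{\lambda/2}\|\uu(0)\|_2\le C\delta_\e$. For general $\uu$, first let $\e\to0$ in \eqref{master}, and then let $\zz\to\uu$ in $L^2(0,T;H)$.\qed

\section{Pressure convergence}\label{sec:press}

Fix $\e$. On time-independent fields, $\Lambda_\tau$ is a bounded functional on $W^{1,m}_0(\Om_\e)$, and it vanishes on solenoidal ones. It is norm continuous in $\tau$, because $L^2(\Om_\e)$ embeds compactly into the dual of $W^{1,m}_0(\Om_\e)$. By de Rham's theorem \cite[Section II.2]{Sohr}, there is a unique $P_\e\in C([0,T];L^{m'}_0(\Om_\e))$ such that
\begin{equation}\label{P}
\Lambda_\tau(\psi)=\int P_\e(\tau)\dive\psi\qquad\text{for all }\psi\in W^{1,m}_0(\Om_\e).
\end{equation}
Thus $(\uu_\e,\partial_tP_\e)$ solves \eqref{evol} in the sense of distributions. For a steady solution, $P_\e(\tau)=\tau p_\e$, where $p_\e\in L^{m'}_0(\Om_\e)$ is the pressure in \eqref{stat}. We put $P(\tau)=\int_0^\tau p$.

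\begin{theorem}\label{thm:press}
Assume \eqref{mon}, \eqref{growth}, \eqref{init} and \eqref{range}, and let $\ff$ be square integrable. For every $q$ as in \eqref{q},
\[
\sup_{\tau\in[0,T]}\|P_\e(\tau)-P(\tau)\|_{q'}\le C\rho_\e=C\big(\delta_\e+\e^{\lambda-\alpha-3/q}+\vartheta_\e^{1-2/q}\big).
\]
Consequently $\|\partial_tP_\e-p\|_{W^{-1,2}(0,T;L^{q'}(\Om))}\le C\rho_\e$. In the stationary case, $\|p_\e-p\|_{q'}\le C\rho_\e$.
\end{theorem}

\begin{proof}
Let $\|h\|_q\le1$, let $\bar h$ be the mean of $h$ on $\Om_\e$, and put $h_\e=(h-\bar h)\mathbf 1_{\Om_\e}\in L^q_0(\Om)$. In the \emph{unperforated} domain, solve the Neumann problem
\[
\dive(M_0^{-1}\nabla\zeta)=h_\e\quad\text{in }\Om,\qquad M_0^{-1}\nabla\zeta\cdot\nn=0\quad\text{on }\partial\Om .
\]
The classical $W^{2,q}$ estimate gives $\|\nabla\zeta\|_{1,q}\le C\|h_\e\|_q\le C$. See \cite[Section 2.4]{Gri}; on the torus it is the Calder\'on--Zygmund inequality.

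Hence $\zz=M_0^{-1}\nabla\zeta$ belongs to $X_\e$, and $\Lambda_\tau(R_\e\zz)=\int P_\e(\tau)h_\e$ by \eqref{P}. Both $\uu_\e$ and $\uu$ are orthogonal to $M_0\zz=\nabla\zeta$. Therefore
\[
\int M_0\uu_\e\cdot\zz=0,\qquad\int\ff\cdot\zz=\int\nabla p\cdot\zz=-\int p\,h_\e ,
\]
and Lemma \ref{lem:weak} becomes
\[
\Big|\int\big(P_\e(\tau)-P(\tau)\big)h_\e\Big|\le C\rho_\e .
\]
Since $P_\e$ and $P$ have mean zero on $\Om$, and $P_\e=0$ in the holes,
\[
\int(P_\e-P)h=\int(P_\e-P)h_\e-\int_{\Om\setminus\Om_\e}P\,(h-\bar h).
\]
As $q\ge4$, the last integral is at most $C\|P(\tau)\|_2|\Om\setminus\Om_\e|^{1/4}\le C(a/\e)^{3/4}\le C\delta_\e$. Taking the supremum over $h$ proves the first estimate. The second follows by differentiating in time. The third is the case $\tau=1$ for the time-independent solutions of Section \ref{sec:stat}.
\end{proof}

\begin{remark}\label{rem:press}
Since $q$ may be taken arbitrarily large, the rate in $L^1(\Om)$ is
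\[
\delta_\e+\e^{\lambda-\alpha-\kappa}+\e^{3-2\alpha-\kappa}\qquad\text{for every }\kappa>0,
\]
and the last term is absent if $g_r\equiv0$. This is the rate of \cite{HLO}, without the further term $\e^{(3-2\alpha)(r-2)/r}$ that appears there for $r>2$.

The qualitative statement of \cite{HLO} splits the pressure into a part that converges weakly in $L^2$ and a part that tends to zero in some $L^s$, $s>1$. Theorem \ref{thm:press} gives this with the two parts $p\mathbf 1_{\Om_\e}$ and $p_\e-p\mathbf 1_{\Om_\e}$, and likewise for $P_\e$.

For fixed $\e$ our pressure lies in $L^{m'}=L^{\min\{2,r'\}}$, as in \cite[Definition 2.1]{HLO}. The statements of \cite[Theorems 5.1 and 5.2]{HLO} write $L^2$ also for $r>2$. The proof given there does not provide this, and we do not claim it.
\end{remark}

\appendix
\section{Proof of Proposition \ref{prop:R}}

Let $\zz\in X_\e$ with $\|\zz\|_{1,q}\le1$. Since $q>3$, we have $\|\zz\|_\infty\le C$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$.

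\medskip\noindent\textbf{Step 1: the wall.}
We find $\phi\in W^{1,q}_0(\Om)$, linear in $\zz$, with $\dive\phi=\dive\zz$ and
\begin{equation}\label{phi}
\|\phi-\zz\|_2+N(\phi)\le C\delta_\e,\qquad\|\phi\|_\infty+\s\|\nabla\phi\|_q\le C .
\end{equation}
On the torus, take $\phi=\zz$. Otherwise let $\chi_\s=\chi(d/\s)$ and
\[
h=\dive(\chi_\s\zz)=\chi_\s\dive\zz+\s^{-1}\chi'(d/\s)\,\zz\cdot\nabla d .
\]
Because $\zz\cdot\nn=0$ on $\partial\Om$, the function $h$ has mean zero, and \eqref{strip} applies to $\zz\cdot\nabla d$. Thus $\|h\|_q\le C$. As $h$ vanishes outside $\Om^\s$, we also get $\|h\|_{6/5}\le C\s^{5/6-1/q}\le C\s^{1/2}$. Define
\[
\phi=\zz-[\chi_\s\zz]_\Om=(1-\chi_\s)\zz+\cB_\Om h .
\]
By \eqref{bog} and the embedding $W^{1,6/5}\subset L^2$, we have $\|\cB_\Om h\|_{1,q}\le C$ and $\|\cB_\Om h\|_2\le C\s^{1/2}$. Together with
\[
\|\chi_\s\|_2+\s\|\nabla\chi_\s\|_2\le C\s^{1/2},\qquad\s\|\nabla\chi_\s\|_\infty\le C,
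\]
this proves \eqref{phi}.

\medskip\noindent\textbf{Step 2: the holes.}
Fix $k\in K_\e$ and move the origin to $\e x_k$. Let $Q$ be the cell, and let $\ell=\e\dist(x_0,\partial Q_0)$. Then $B(0,\ell)\subset Q$, and $2a<\ell$ for small $\e$. Let $\xi_k$ be the mean of $\phi$ on the hole, so that $|\xi_k|\le C$. Put
\begin{gather*}
\chi_a=\chi(|x|/a),\qquad\chi_\ell=\chi(|x|/\ell),\qquad\VV(x)=\VV_{\xi_k}(x/a),\\
\mathcal U=B(0,a)\setminus a\overline\cT,\qquad\mathcal A=\{\ell/2<|x|<\ell\}.
\end{gather*}
Both $\mathcal U$ and $\mathcal A$ are dilations of fixed Lipschitz domains.

The fields $\chi_a(\phi-\xi_k)$ and $\chi_\ell\VV$ lie in $W^{1,q}_0(Q)$. Their divergences vanish outside $\mathcal U$ and $\mathcal A$ respectively; for the first field we use that $\dive\phi=0$ in the hole. These divergences therefore have mean zero on $\mathcal U$ and $\mathcal A$, and we may define
\[
\bb_k=[\chi_a(\phi-\xi_k)]_{\mathcal U},\qquad\cc_k=[\chi_\ell\VV]_{\mathcal A},\qquad R_\e\zz=\phi-\sum_{k\in K_\e}(\bb_k+\cc_k).
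\]
The fields $\bb_k,\cc_k\in W^{1,q}_0(Q)$ are solenoidal. On the hole they equal $\phi-\xi_k$ and $\xi_k$. Hence $R_\e\zz\in W^{1,q}_0(\Om_\e)$ and $\dive R_\e\zz=\dive\zz$.

Let $2\le s\le q$. By \eqref{bog} and Poincar\'e's inequality on $B(0,a)$,
\begin{equation}\label{b}
\|\nabla\bb_k\|_s\le C\big(\|\nabla\phi\|_{L^s(B(0,a))}+a^{-1}\|\phi-\xi_k\|_{L^s(B(0,a))}\big)\le C\|\nabla\phi\|_{L^s(Q)} .
\end{equation}
On $\mathcal A$ we have $|\VV|\,|\nabla\chi_\ell|\le Ca\e^{-2}$ by \eqref{decay}. So \eqref{bog} gives
\begin{equation}\label{c}
\|\nabla\cc_k-\chi_\ell\nabla\VV\|_s\le Ca\,\e^{3/s-2}.
\end{equation}
The right side of \eqref{c} is at most $Ca^{3/s-1}$, and by \eqref{decay} so is $\|\nabla\VV\|_{L^s(\R^3)}$. Thus $\|\nabla\cc_k\|_s^s\le Ca^{3-s}$. There are at most $C\e^{-3}$ cells, so
\[
\|\nabla R_\e\zz\|_s^s\le C\big(\|\nabla\phi\|_s^s+\e^{-3}a^{3-s}\big)\le C\big(\s^{-s}+\s^{-2}a^{2-s}\big).
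\]
This is \eqref{R2}, since $a\le\s$.

The difference $R_\e\zz-\phi$ vanishes on the boundaries of the cells and outside the perforated cells. Poincar\'e's inequality in each cell gives
\[
\|R_\e\zz-\phi\|_2\le C\e\|\nabla(R_\e\zz-\phi)\|_2\le C\e/\s .
\]
With \eqref{phi}, this proves \eqref{R1}.

\medskip\noindent\textbf{Step 3: the drag.}
Let $\vv\in W^{1,2}_{0,\dive}(\Om_\e)$, and let $\bar\vv$ be its mean on $Q$. Put $\Sigma=\nabla\VV-a^{-1}\pi_{\xi_k}(\cdot/a)\Id$. The field $\chi_\ell(\vv-\bar\vv)$ equals $-\bar\vv$ on the hole. After rescaling, \eqref{drag} and $\dive\vv=0$ give
\[
-aM_0\xi_k\cdot\bar\vv=\int_Q\Sigma:\nabla\big(\chi_\ell(\vv-\bar\vv)\big)=\int_Q\chi_\ell\nabla\VV:\nabla\vv+\int_{\mathcal A}(\Sigma\nabla\chi_\ell)\cdot(\vv-\bar\vv).
\]
On $\mathcal A$ we have $|\Sigma|\,|\nabla\chi_\ell|\le Ca\e^{-3}$. By Poincar\'e's inequality on $Q$, the last integral is therefore at most $Ca\e^{-1/2}\|\nabla\vv\|_{L^2(Q)}$. By \eqref{c} with $s=2$, replacing $\chi_\ell\nabla\VV$ by $\nabla\cc_k$ causes an error of the same size. We multiply by $\s^2$ and use $\s^2a=\e^3=|Q|$ to get
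\[
\Big|\s^2\!\int_Q\nabla\cc_k:\nabla\vv+\int_QM_0\xi_k\cdot\vv\Big|\le C\e^{5/2}\|\nabla\vv\|_{L^2(Q)} .
\]
Summing over the cells with the Cauchy--Schwarz inequality,
\[
\Big|\s^2\!\int\nabla\Big(-\sum_k\cc_k\Big):\nabla\vv-\int M_0\Pi\phi\cdot\vv\Big|\le C\e\|\nabla\vv\|_2\le C\delta_\e N(\vv).
\]
Two terms remain. By \eqref{b} and \eqref{phi},
\[
\s^2\Big|\int\nabla\Big(\phi-\sum_k\bb_k\Big):\nabla\vv\Big|\le CN(\phi)N(\vv)\le C\delta_\e N(\vv).
\]
By Lemma \ref{lem:poin} and \eqref{phi},
\[
\Big|\int M_0(\Pi\phi-\zz)\cdot\vv\Big|\le C\big(N(\phi)+\|\phi-\zz\|_2\big)N(\vv)\le C\delta_\e N(\vv).
\]
Adding the last three estimates gives \eqref{R3}.\qed

\end{document}
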